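\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{Prescribed disks, Fukaya $A_\infty$ algebras, and completeness of the axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holomorphic disks deform the de Rham algebra of a Lagrangian submanifold $L\subset X$ to a family of cyclic unital curved $A_\infty$ algebras over $H^2(X,L)$. We ask which deformations arise in this way. For every closed oriented $3$-manifold $L$ and every $K$, we find a projective threefold $X$ whose family contains all $\Z$-graded deformations up to arity $K$. For $L$ simply connected and spin of any dimension $n$, with vanishing real Pontryagin classes, we realize all deformations of Maslov index at most $(3-n)/2$, with no truncation. So, in these cases, the known axioms are the only constraints on Fukaya algebras. The proofs rest on a construction of Lagrangian embeddings with prescribed moduli spaces of disks.
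\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fukaya-Oh-Ohta-Ono~\cite{FOOO} associate to a Lagrangian submanifold $L\subset X$ a curved $A_\infty$ deformation of its cochain algebra. Working with differential forms, Fukaya~\cite{Fukaya} made the deformation cyclic. Solomon-Tukachinsky~\cite{ST} placed it in a family over the relative cohomology of $(X,L)$ and established for this family a list of axioms modeled on Gromov-Witten theory. Their regularity assumptions were removed by Hirschi-Hugtenburg~\cite{HH}. Once the axioms are known, the theory of bounding cochains and open Gromov-Witten invariants~\cite{ST2} proceeds by algebra. One would like to know whether anything is lost in the passage to algebra. Is every deformation allowed by the axioms the Fukaya algebra of some embedding of $L$?

We study this question in the range of Maslov indices where the $A_\infty$ relations are linear for degree reasons. The range includes Maslov index zero in dimension three, the case that occurs for graded Lagrangians in Calabi-Yau threefolds. There the answer is positive for every $L$, up to any finite arity. In higher dimensions it is positive without truncation when $L$ is simply connected and its real Pontryagin classes vanish. In both cases a single ambient manifold $X$ serves for all deformations at once, and $X$ is projective. Thus, the family of~\cite{ST} can be as large as the axioms permit.

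Versality of Fukaya categories was proposed by Seidel~\cite{Seidel} and proved under geometric hypotheses by Sheridan~\cite{Sheridan}. In those works the symplectic manifold is given, whereas here the algebra is given and the manifold has to be found. The map from bulk deformations to cyclic cohomology appears in~\cite{HLL}. The closest realization result we know of is due to Lekili~\cite{Lekili}, who obtains all but one of the associative algebras of dimension at most four from immersed curves on surfaces.

Our construction combines several existing ideas. The local model extends the smoothing of the Harvey-Lawson cone~\cite{HL}, whose disks were studied by Aganagic-Vafa~\cite{AV}. Such cones are smoothed inside larger Lagrangians in~\cite{Joyce,Haney}. We pass to a projective manifold by algebraic approximation, in the manner of Demailly-Lempert-Shiffman~\cite{DLS} and Lisca-Mati\'c~\cite{LM}. Following Fukaya~\cite{FukayaLoop} and Irie~\cite{Irie}, we regard moduli spaces of disks as chains in the free loop space.

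\subsection{Setting}

Let $L$ be a closed connected oriented manifold of dimension $n\ge 3$ with a spin structure. Write $A=A^*(L)$ for its de Rham algebra and $H=H^*(L;\R)$. Let
\[
\Lambda_0=\Big\{\sum_{i=0}^\infty a_iT^{E_i}\,\Big|\,a_i\in\R,\ E_i\ge 0,\ \lim_{i\to\infty}E_i=\infty\Big\},
\]
with maximal ideal $\Lambda_+$ and field of fractions $\Lambda$. The variable $T$ has degree $0$, and $q$ is a further variable of degree $2$.

We use cyclic unital $A_\infty$ structures and pseudoisotopies in the sense of~\cite[Definitions 1.1 and 1.4]{ST}, always with the signed Poincar\'e pairing $\langle\;,\,\rangle$ and the unit $1$. Fix a Riemannian metric on $L$. Homological perturbation transfers a cyclic unital filtered $A_\infty$ deformation of $A$ to a structure of the same kind on $H$, called its canonical model~\cite[Sections 8--10]{Fukaya}. Write $\bar\m$ for the canonical model of $A$ itself.

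\begin{dfn}\label{dfn:def}
A \textbf{deformation} is a cyclic unital curved $A_\infty$ structure on $H\otimes\Lambda_0[q,q^{-1}]$ of the form
\[
\m_k=\bar\m_k+\sum_{\mu\in 2\Z}q^{\mu/2}\m_{k,\mu},\qquad k\ge 0,
\]
where $\m_{k,\mu}:H^{\otimes k}\to H\otimes\Lambda_+$ has degree $2-k-\mu$. It has \textbf{energy at least $\eps$} if all $\m_{k,\mu}$ are divisible by $T^\eps$. It has \textbf{Maslov index at most $\mu_0$} if $\m_{k,\mu}=0$ for $\mu>\mu_0$. It is \textbf{$\Z$-graded} if $\m_{k,\mu}=0$ for $\mu\ne 0$.
\end{dfn}

Suppose $L$ is embedded as a Lagrangian in a closed symplectic manifold $(X,\omega)$. Choose an $\omega$-tame almost complex structure $J$ and the auxiliary data of~\cite{HH}, namely global Kuranishi charts and Thom forms. One obtains operators $\m_k^\beta:A^{\otimes k}\to A$ of degree $2-k-\mu(\beta)$, for $\beta\in H_2(X,L;\Z)$, which have the properties proved in~\cite{ST}. By the divisor axiom~\cite[Theorem 3]{ST}, the member of the family over a class $\gamma$ of degree two is
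\begin{equation}\label{eq:family}
\sum_\beta T^{\omega(\beta)}q^{\mu(\beta)/2}e^{\gamma(\beta)}\m_k^\beta.
\end{equation}
This sum makes sense for all $\gamma\in H^2(X,L;\Lambda_0)$. We denote its canonical model by $\m^\gamma$ and call it the \textbf{Fukaya algebra} at $\gamma$. It is a deformation, and up to pseudoisotopy it depends neither on $J$ nor on the auxiliary data.

\subsection{Statement of results}

By a \textbf{projective embedding} of $L$, we mean a Lagrangian embedding in a smooth complex projective variety $X$ equipped with a K\"ahler form $\omega$.

\begin{thm}\label{thm:three}
Let $n=3$, let $K\ge 0$, and let $\eps>0$. There exist a projective embedding $L\subset X$, a tame $J$, and auxiliary data, such that the following hold.
\begin{enumerate}
\item Every Fukaya algebra $\m^\gamma$ is $\Z$-graded.
\item For every $\Z$-graded deformation $\m$ of energy at least $\eps$, there exists $\gamma\in H^2(X,L;\Lambda_0)$ such that $\m^\gamma_k=\m_k$ for all $k\le K$.
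\end{enumerate}
\end{thm}

\begin{thm}\label{thm:stable}
Let $L$ be simply connected with vanishing real Pontryagin classes, and let $\eps>0$. There exist a projective embedding $L\subset X$, a tame $J$, and auxiliary data, such that the following hold.
\begin{enumerate}
\item Every Fukaya algebra $\m^\gamma$ has Maslov index at most $(3-n)/2$.
\item Every deformation of Maslov index at most $(3-n)/2$ and energy at least $\eps$ is pseudoisotopic to $\m^\gamma$ for some $\gamma\in H^2(X,L;\Lambda_0)$.
\end{enumerate}
\end{thm}

Both theorems hold to all orders in $T$. The number $\eps$ only fixes the scale of $\omega$. Indeed, each statement involves finitely many structure constants, all in $\Lambda_+$, so the energy condition is met once $\eps$ is small.

The geometric input is valid for every $L$. A \textbf{framed family of circles} of codimension $2l\ge 2$ consists of a principal circle bundle $P\to Z$ over a closed connected oriented manifold of dimension $n-1-2l$, and an embedding $\Phi:P\times B^{2l}\to L$.

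\begin{thm}\label{thm:disks}
Let $\Phi_1,\ldots,\Phi_r,$ be framed families of circles with disjoint images and codimensions $2l_1,\ldots,2l_r$. Let $c\ge 0$ and $\eps_1,\ldots,\eps_r>0$ satisfy $2-2l_j=-c\eps_j$, and let $E>0$. There exist a projective embedding $L\subset X$, a tame $J$, and classes $\beta_1,\ldots,\beta_r\in H_2(X,L;\Z)$, such that the following hold.
\begin{enumerate}
\item\label{it:classes} The classes $\beta_j$ are linearly independent over $\R$, with $\omega(\beta_j)=\eps_j$ and $\mu(\beta_j)=2-2l_j$.
\item\label{it:disks} Each circle of $\Phi_j(P_j\times 0)$ bounds a regular embedded $J$-holomorphic disk of class $\beta_j$. These disks form a component of the moduli space, which is $Z_j$ as an oriented manifold.
\item\label{it:small} Every nonconstant $J$-holomorphic disk of area at most $E$ is a branched cover of one of these disks.
\item\label{it:large} Every $J$-holomorphic disk satisfies $\mu\le -c\,\omega$, and every nonconstant $J$-holomorphic sphere satisfies $\mu\le -n$.
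\end{enumerate}
\end{thm}

\begin{ex}
Let $n=3$, let $e_i$ be a basis of $H^1$, and set $b=\sum x_ie_i$ for noncommuting variables $x_i$. By Lemma~\ref{lm:cochains}, a $\Z$-graded deformation amounts to an arbitrary series of cyclic words in the $x_i$ with coefficients in $\Lambda_+$. Thus, Theorem~\ref{thm:three} says that the superpotential of $L$ can have any finite jet, apart from its constant term. In particular, its coefficients satisfy no universal polynomial identity.

For instance, let $L$ be a connected sum of copies of $S^1\times S^2$, so $\bar\m_k$ vanishes on $(H^1)^{\otimes k}$. Let $F$ be a real potential of order at least three whose completed Jacobi algebra is finite dimensional. Take $K$ so large that the Jacobi ideal contains all words of length $K$, and realize $T^\eps F$ up to arity $K$. By Nakayama's lemma, the components of $\sum_k\m_k^\gamma(b,\ldots,b)$ generate the Jacobi ideal of $F$ as a closed ideal of $\Lambda\langle\!\langle x_i\rangle\!\rangle$. So, every such Jacobi algebra is the Maurer-Cartan algebra of an embedded Lagrangian in a projective threefold.
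\end{ex}

\begin{rem}
The truncation in Theorem~\ref{thm:three} cannot be removed. For $L=S^1\times S^2$ and an integral generator $e_1\in H^1$, each coefficient of $T$ in $\sum_k\m^\gamma_k(xe_1,\ldots,xe_1)$ is a Laurent polynomial in $\exp(x)$. See~\cite[Theorem 1.2]{Fukaya}.

Some hypothesis on Pontryagin classes is also needed in Theorem~\ref{thm:stable}. Up to sign, these classes are restrictions of Chern classes of $X$. So, when $\m_0=0$, the relations with one interior constraint~\cite[Propositions 2.4 and 3.8]{ST} force the leading term of $\m_1$ to annihilate them. Definition~\ref{dfn:def} imposes no such condition.
\end{rem}

\begin{rem}
The inequality $2\mu\le 3-n$ says that the boundaries of two families of disks of Maslov index $\mu$ are disjoint in general position. Outside this range, Theorem~\ref{thm:disks} still produces deformations of nonpositive Maslov index, but we do not determine all those that occur. The threefold $X$ in Theorem~\ref{thm:three} is not Calabi-Yau. Its Fukaya algebras are $\Z$-graded because classes of nonzero Maslov index do not contribute.
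\end{rem}

\subsection{Outline}
Section~\ref{sec:cochains} expresses deformations by cyclic cochains and identifies the contribution of a regular family of disks with an iterated integral. Section~\ref{sec:disks} builds the local model, extends it to a Weinstein domain, and compactifies, proving Theorem~\ref{thm:disks}. Section~\ref{sec:real} shows that iterated integrals over framed families of circles span the relevant cyclic cohomology, and deduces Theorems~\ref{thm:three} and~\ref{thm:stable}.

\subsection{Notation}
All disks have boundary on the Lagrangian under discussion. On classes of spheres, $\mu=2c_1$. We write $\M_k(\beta)$ for the moduli space of stable disks of class $\beta$ with $k$ boundary marked points. A class is \textbf{effective} if it is a nonempty sum of classes of nonconstant $J$-holomorphic disks and spheres. An effective class is \textbf{indecomposable} if it is not a sum of two effective classes. By Gromov compactness, only finitely many effective classes have area below a given bound. The free loop space of $L$ is $\cL L$.

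\section{Cyclic cochains}\label{sec:cochains}

\subsection{Deformations}

Let $B$ be either $A$ or $(H,\bar\m)$. A \textbf{cyclic cochain of weight $d$} is a sequence of multilinear maps $\varphi:B^{\otimes (k+1)}\to\R$, $k\ge 0$, with three properties. It is invariant under cyclic permutations, with Koszul signs for the shifted degrees. It vanishes when an argument is $1$. And $\varphi(\alpha_1,\ldots,\alpha_{k+1})=0$ unless $\sum(|\alpha_i|-1)=d$. Denote the space of such cochains by $C_d(B)$. The Hochschild differential $\delta:C_d(B)\to C_{d-1}(B)$ makes $C(B)$ the reduced cyclic cochain complex.

For a deformation $\m$, set
\[
\varphi_\mu(\alpha_1,\ldots,\alpha_{k+1})=\langle\m_{k,\mu}(\alpha_1,\ldots,\alpha_k),\alpha_{k+1}\rangle.
\]
The pairing on $H$ is perfect, so the $\varphi_\mu$ determine $\m$. The degree, cyclic, and unit axioms, including $\langle\m_0,1\rangle=0$, say precisely that $\varphi_\mu$ is a cyclic cochain of weight $n-3+\mu$ with values in $\Lambda_+$. The $A_\infty$ relations read
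\begin{equation}\label{eq:MC}
\delta\varphi_\mu+\frac12\sum_{\mu'+\mu''=\mu}\{\varphi_{\mu'},\varphi_{\mu''}\}=0,
\end{equation}
where
\[
\{\;,\,\}:C_d(H)\otimes C_{d'}(H)\longrightarrow C_{d+d'+2-n}(H)
\]
corresponds under the pairing to the Gerstenhaber bracket.

\begin{lm}\label{lm:cochains}\leavevmode
\begin{enumerate}
\item We have $C_d(H)=0$ for $d<0$, and $C_0(H)=\prod_{m\ge 1}\big(((H^1)^*)^{\otimes m}\big)^{\Z/m}$.
\item If $H^1=0$, then $C_0(H)=0$ and each $C_d(H)$ is finite dimensional.
\item Deformations of Maslov index at most $(3-n)/2$ correspond to collections of $\Lambda_+$-valued cocycles $\varphi_\mu$ with $2\mu\le 3-n$. For $n=3$, the $\Z$-graded deformations correspond to arbitrary $\Lambda_+$-valued cochains of weight $0$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $H^0=\R\cdot 1$, only arguments of positive degree matter. Each contributes a nonnegative amount to the weight, and a positive amount unless it lies in $H^1$. This gives the first two statements. If $2\mu',2\mu''\le 3-n$, the bracket in~\eqref{eq:MC} has weight $n-4+\mu'+\mu''<0$, so it vanishes. When $n=3$, the term $\delta\varphi_0$ also has negative weight.
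\end{proof}

\subsection{Canonical models}

Let $f:(H,\bar\m)\to A$ be the unital $A_\infty$ quasi-isomorphism given by homological perturbation. Its linear term is the inclusion of harmonic forms, and $f_k$ has degree $1-k$. It induces a quasi-isomorphism $f^*:C(A)\to C(H)$. Explicitly, $f^*\psi$ is obtained by cutting the cyclically ordered arguments into consecutive blocks in all possible ways, applying $f$ to each block, and then applying $\psi$.

Given an embedding $L\subset X$ and $\beta\ne 0$, let $\psi_\beta\in C_{n-3+\mu(\beta)}(A)$ be the cochain $\langle\m^\beta_k(\,\cdots),\,\cdot\,\rangle$.

\begin{lm}\label{lm:canonical}
There are cochains $\varphi_\beta\in C_{n-3+\mu(\beta)}(H)$, independent of $\gamma$, such that $\m^\gamma$ corresponds to
\[
\varphi^\gamma_\mu=\sum_{\substack{\beta\ \mathrm{effective}\\ \mu(\beta)=\mu}}T^{\omega(\beta)}e^{\gamma(\beta)}\varphi_\beta.
\]
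If $\beta$ is indecomposable, then $\varphi_\beta=f^*\psi_\beta$, and this is a cocycle.
\end{lm}

\begin{proof}
The canonical model of~\eqref{eq:family} is a sum over planar trees, with the propagator on each inner edge and an operator $\m^{\beta_v}$ at each vertex $v$. Each $\beta_v$ is zero or effective. The coefficients in~\eqref{eq:family} are multiplicative in $\beta$, so we may take $\varphi_\beta$ to be the sum over trees with $\sum\beta_v=\beta$.

If $\beta$ is indecomposable, exactly one vertex has $\beta_v\neq 0$. By cyclicity, the tree can be evaluated starting from that vertex, as in~\cite[Section 10]{Fukaya}. The branches attached to it add up to the components of $f$, which gives $\varphi_\beta=f^*\psi_\beta$. The $A_\infty$ relation in class $\beta$ is $\delta\psi_\beta=0$.
\end{proof}

\subsection{Iterated integrals}

A \textbf{family of loops} is a principal circle bundle $P\to Z$ over a closed oriented $d$-manifold, together with a smooth map $g:P\to L$. It determines a class $[g]\in H_d^{S^1}(\cL L;\R)$. Let $P_{k+1}\simeq P\times\Delta^k$ be the space of cyclically ordered $(k+1)$-tuples in a fiber of $P$, and let $g_i:P_{k+1}\to L$ be evaluation at the $i$th point. Define
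\[
I_g(\alpha_1,\ldots,\alpha_{k+1})=\pm\int_{P_{k+1}}g_1^*\alpha_1\wedge\cdots\wedge g_{k+1}^*\alpha_{k+1}.
\]
The signs are those in the formula of~\cite{ST} for $\psi_\beta$, with $P_{k+1}$ in place of $\M_{k+1}(\beta)$. By Stokes' theorem, $I_g\in C_d(A)$ is a cocycle. It is the integral over $Z$ of Chen's cyclic iterated integral, and it changes sign with the orientation of $Z$.

\begin{prop}\label{prop:chen}
If $L$ is simply connected, there is a surjective linear map
\[
H_d^{S^1}(\cL L;\R)\longrightarrow H_d(C(A))
\]
that takes $[g]$ to $[I_g]$.
\end{prop}

\begin{proof}
Building on~\cite{Chen,Jones,GJP}, Cieliebak-Volkov~\cite{CV} prove that the cyclic iterated integral is an isomorphism from $H_*^{S^1}(\cL L,x_0;\R)$ to the reduced cyclic cohomology of $A$, where $x_0$ is a constant loop. Since $x_0$ is an equivariant retract of $\cL L$, absolute homology surjects onto relative homology.
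\end{proof}

\begin{prop}\label{prop:regular}
Let $\beta$ be indecomposable, and suppose $\M_0(\beta)$ consists of regular embedded disks. Let $g$ be the family of their boundary loops. The Thom form for $\beta$ can be chosen so that any finitely many values of $\psi_\beta$ are as close as desired to those of $I_g$.
\end{prop}

\begin{proof}
Only constant disks can bubble off in class $\beta$. So, $\psi_\beta(\alpha_1,\ldots,\alpha_{k+1})$ is the integral over the chart for $\M_{k+1}(\beta)$ of the pull-backs of the $\alpha_i$ against the pull-back of a Thom form by the obstruction section. Both the chart and the Thom form are pulled back from those for $\M_0(\beta)$, where the Thom form may be chosen freely. See~\cite[Section 2]{HH}. Since the disks are regular, the obstruction section is transverse to zero, and since they are embedded, there is no isotropy. As the Thom form concentrates at the zero section, the integral therefore converges to the integral over $\M_{k+1}(\beta)$. Up to sets of measure zero, this space is $P_{k+1}$.
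\end{proof}

\section{Disks}\label{sec:disks}

\subsection{The local model}\label{ssec:local}

Let $P\to Z$ be the unit circle bundle of a Hermitian line bundle $\ell$. Choose a unitary connection $\nabla$, with real connection form $\theta\in A^1(P)$. Fix $l\ge 1$, and let $Y$ be the total space of the pull-back to $T^*Z$ of
\[
\ell\oplus\C^l\oplus(\bar\ell\otimes\C^l).
\]
Write $p$ for the cotangent variable and $\zeta=(z,v,w)$ for the fiber variable. Set
\[
\lambda=\lambda_{T^*Z}+\tfrac12\operatorname{Im}\big(\bar\zeta\cdot\nabla\zeta\big).
\]
The horizontal and vertical spaces of $Y\to T^*Z$ are orthogonal for $d\lambda$. On the vertical spaces $d\lambda$ is standard, and on the horizontal spaces it is $d\lambda_{T^*Z}+\frac12(|z|^2-|w|^2)d\theta$. Since $d\theta$ comes from $Z$, the form $d\lambda$ is symplectic.

The Liouville field of $\lambda$ is $p\,\partial_p+\frac12\zeta\,\partial_\zeta$. It vanishes exactly on $Z$ and points out of
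\[
Y_1=\{|p|^2+|\zeta|^2\le 1\}.
\]
Let $h$ be a Morse function on $Z$. Add to $\lambda$ the differential of a small multiple of $\langle p,\operatorname{grad}h\rangle$, cut off away from $Z$. As for a cotangent bundle~\cite[Example 11.12]{CE}, this makes $Y_1$ a Weinstein domain without changing $d\lambda$. We use the unperturbed $\lambda$ in computations.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. For $a\ge 0$, define $\iota_a:P\times\C^l\to Y$ over the zero section of $T^*Z$ by
\[
\iota_a(u,v)=\Big(\sqrt{|v|^2+a\chi(|v|^2)}\;u,\;v,\;\bar u\otimes\bar v\Big).
\]
The three components contribute to $2\iota_a^*\lambda$ the terms $(|v|^2+a\chi)\theta$, $\operatorname{Im}(\bar v\cdot dv)$, and $-|v|^2\theta-\operatorname{Im}(\bar v\cdot dv)$. Hence
\begin{equation}\label{eq:lambda}
\iota_a^*\lambda=\frac a2\,\chi(|v|^2)\,\theta.
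\end{equation}
The map $\iota_0$ collapses $P\times 0$ to $Z$ and is an embedding elsewhere. Its image is a Lagrangian cone, which meets $\partial Y_1$ in the Legendrian submanifold where $|v|^2=\frac13$. For $a>0$, the map $\iota_a$ is an embedding. When $Z$ is a point and $l=1$, these are the Harvey-Lawson cone and a cut-off version of its smoothing.

On $\{z\ne 0\}$, pull back $\theta$ by $z/|z|$ and set
\[
\sigma=-\tfrac12\,d\big(\chi(|v|^2)\,\theta\big).
\]
Where $|v|^2<\frac18$, this form comes from $Z$, so it extends across $z=0$. Thus, $\sigma$ is a closed form on a neighborhood of the cone, and it vanishes for $|v|^2\geq\frac14$. By~\eqref{eq:lambda},
\begin{equation}\label{eq:lag}
\iota_a^*(d\lambda+a\sigma)=0.
\end{equation}

Let $J_Y$ be the complex structure of the fibers on the vertical spaces, and the lift of a tame almost complex structure of $T^*Z$ on the horizontal spaces. It is tamed by $d\lambda$ near $Z$. For $x\in Z$, let $\Delta_x$ be the disk $\{|z|^2\le a,\ v=w=0\}$ in the fiber over $x$.

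\begin{lm}\label{lm:local}
Let $a>0$. Every nonconstant $J_Y$-holomorphic disk with boundary on $\iota_a(P\times\{|v|^2<\frac18\})$ is a branched cover of some $\Delta_x$. The disks $\Delta_x$ are regular, with Maslov index $2-2l$ and area $\pi a$ for $d\lambda+a\sigma$.
\end{lm}

\begin{proof}
The projection of such a disk to $T^*Z$ is holomorphic with boundary on the zero section, and hence constant. So, the disk lies in a fiber $\C\times\C^l\times\C^l$. The holomorphic function $z\sum_iv_iw_i$ has the real boundary values $|v|^2\sqrt{|v|^2+a}$, so it is constant. If the constant is nonzero, then $z$ has no zeros and its boundary winding number is zero. By~\eqref{eq:lambda}, the disk has area zero, a contradiction. So, the constant is zero. Then $v$ and $w$ vanish on the boundary and hence everywhere, and $z/\sqrt a$ is a Blaschke product.

The linearized problem at $\Delta_x$ is an extension of the problem for a constant disk in $(T^*Z,Z)$ by the problem in the fiber. The former is surjective with kernel $T_xZ$ and Maslov index $0$. The latter is the sum of the problem tangent to $\Delta_x$, which is surjective with Maslov index $2$, and $l$ copies of the problem for pairs $(v,w)$ of functions with
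\[
w(e^{is})=e^{-is}\,\overline{v(e^{is})}.
\]
This boundary condition has the frame $(1,e^{-is}),(i,-ie^{-is})$, with determinant $-2ie^{-is}$. So, its Maslov index is $-2$ and its Fredholm index is $0$. Comparing Fourier coefficients shows that the kernel is zero, and surjectivity follows. Finally, $\sigma$ vanishes on $\Delta_x$, so the area is $\pi a$.
\end{proof}

Identify $B^{2l}$ with $\{|v|^2\le\frac13\}$. A framed family $\Phi$ pulls back the spin structure of $L$ to $P\times B^{2l}$, and thus orients the moduli space $Z$ of the disks $\Delta_x$.

\begin{lm}\label{lm:sign}
Precomposing $\Phi$ with the reflection of one real coordinate of $B^{2l}$ reverses this orientation.
\end{lm}

\begin{proof}
A frame of the boundary condition along $\partial\Delta_x$ orients the determinant line, in a way that depends only on the homotopy class of the frame. One pinches off a sphere, after which the determinant line is that of $\R^n$ times that of a complex virtual space~\cite[Section 8.1]{FOOO}. In particular, negating one vector of the frame reverses the orientation.

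Trivialize $T(P\times B^{2l})$ along $\partial\Delta_x$ compatibly with the product. The frame supplied by $\Phi$ and the spin structure becomes a loop $g$ in $GL(n,\R)$. After the reflection, it becomes $Rg$, where $R$ negates one coordinate. The loops $Rg$ and $gR$ are homotopic, since $\pi_1(SO(n))=\Z/2$. The frame $gR$ is the frame $g$ with one vector negated.
\end{proof}

\subsection{A Weinstein domain}\label{ssec:weinstein}

Let $\Phi_j,\eps_j,c,$ be as in Theorem~\ref{thm:disks}, and take a local model $Y_1^j$ for each $j$.

\begin{lm}\label{lm:handles}
There is a connected Weinstein domain $(V,\omega)$ containing the domains $Y_1^j$, and a map $L\to V$ which equals $\iota_0\circ\Phi_j^{-1}$ on the image of $\Phi_j$ and embeds the rest of $L$ as a Lagrangian outside the $Y_1^j$. Its image $L_0$ is smooth away from the $Z_j$, and the inclusion $L_0\subset V$ is a homotopy equivalence.
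\end{lm}

\begin{proof}
We attach the cotangent bundle of the rest of $L$ along the Legendrian boundaries of the cones, as in~\cite[Section 2]{EGL}. In detail, build $L$ from the images of the $\Phi_j$ by attaching handles. Suppose a partial union has been mapped to a Weinstein domain, tangent to the Liouville field near its Legendrian boundary. The next handle of $L$ is attached along a framed sphere in that Legendrian. The sphere is isotropic, and the complexification of its framing trivializes its symplectic normal bundle. Attach the corresponding Weinstein handle~\cite{Weinstein}. Its Liouville field is tangent to $\R^n\subset\C^n$, and its intersection with $\R^n$ extends the Lagrangian by the given handle of $L$. Up to homotopy, each step attaches the same cell to the Lagrangian and to the domain.
\end{proof}

The form $\sigma$ of the $j$th model extends by zero to a neighborhood of $L_0$. Since $L_0\subset V$ is a homotopy equivalence and $L_0$ is a neighborhood retract, there is a closed form $\sigma_j$ on $V$ that agrees with it on a smaller neighborhood. For small $t>0$, set
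\[
a_j=t\eps_j/\pi,\qquad\omega_t=\omega+\sum_ja_j\sigma_j.
\]
Let $L_t$ be obtained from $L_0$ by replacing $\iota_0$ with $\iota_{a_j}$ in the $j$th model. It is an embedded copy of $L$, and it is Lagrangian for $\omega_t$ by~\eqref{eq:lag}. Let $\beta_j$ be the class of the disks $\Delta_x$ in the $j$th model.

\begin{lm}\label{lm:homology}
The classes $\beta_j$ form a basis of $H_2(V,L_t;\Z)$, and $\mu=-(c/t)\,\omega_t$ on this group.
\end{lm}

\begin{proof}
The union of $L_t$ and all the disks $\Delta_x$ is $L$ with the disk bundles $D(\ell_j)$ attached along the $P_j$. Letting $t\to 0$ deforms its inclusion in $V$ to the map onto $L_0$ that collapses each disk, which is a homotopy equivalence. By excision and the Thom isomorphism,
\[
H_2(V,L_t)=\bigoplus_jH_2(D(\ell_j),P_j)=\bigoplus_j\Z\beta_j.
\]
Lemma~\ref{lm:local} gives $\omega_t(\beta_j)=t\eps_j$ and $\mu(\beta_j)=2-2l_j=-c\eps_j$.
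\end{proof}

\subsection{Compactification}

We need a closed manifold that keeps the classes $\beta_j$ independent and controls the Maslov indices of all holomorphic curves, whatever their area.

\begin{prop}\label{prop:compact}
Let $(V,\omega)$ be a connected Weinstein domain of dimension $2n$, let $\sigma$ be a closed $2$-form on $V$, and let $J_0$ be $\omega$-tame. Write $\omega_t=\omega+t\sigma$. For all sufficiently small $t>0$, the following holds.

Let $L\subset V$ be a closed oriented Lagrangian for $\omega_t$ such that $\mu=-c'\omega_t$ on $H_2(V,L)$ for some $c'\ge 0$. There exist a smooth projective $n$-fold $X$, a K\"ahler form $\omega_X$, a tame $J$, and an embedding $V\subset X$ under which $\omega_X$ and $J$ restrict to $\omega_t$ and $J_0$, such that:
\begin{enumerate}
\item The map $H_2(V;\R)\to H_2(X;\R)$ is injective.
\item Every $J$-holomorphic disk satisfies $\mu\le -c'\omega_X$, and every nonconstant $J$-holomorphic sphere satisfies $\mu\le -n$.
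\end{enumerate}
\end{prop}

\begin{proof}
Extend $\sigma$ and $J_0$ to the completion $W$ of $V$. Let $V^+\subset W$ be $V$ with a compact collar attached. The embeddings below are defined on a neighborhood of $V^+$, which may shrink at each step.

\textit{Step 1: An affine variety containing $W$.}
By Eliashberg's theorem~\cite[Theorem 1.1 and Corollary 11.21]{CE}, the manifold $W$ has a Stein structure for which $\omega=i\partial\bar\partial\rho$ with $\rho$ exhausting and strictly plurisubharmonic. Choose a proper holomorphic embedding $W\to\C^m$, with normal bundle $N$, and holomorphic line bundles whose Chern classes span $H^2(W;\R)$. Each of these bundles, including $N$, is a holomorphic direct summand of a trivial bundle. Together with a complement, it defines a holomorphic map from $W$ to the set of transverse pairs in a product of two Grassmannians.

Let $G$ be the product of all these Grassmannians, and set $M=\C P^m\times G$. Let $D_\infty\subset M$ be the sum of the hyperplane at infinity and the divisors of non-transverse pairs. Then $D_\infty$ is ample, and $W$ is a closed complex submanifold of the affine variety $M_0=M\setminus D_\infty$. The restriction $H^2(M;\R)\to H^2(W;\R)$ is surjective. The normal bundle of $W$ in $M_0$ is an extension of $N$ by the pull-back of $TG$, and it splits because $W$ is Stein. So, it is isomorphic to $\cE|_W$, where $\cE$ is the algebraic bundle on $M$ given by the sum of $TG$ and a tautological bundle.

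\textit{Step 2: The K\"ahler form.}
Let $\Omega$ be the curvature of a positive metric on $\mathcal O(D_\infty)$. On $M_0$ we have $\Omega=i\partial\bar\partial\rho_0$ with $\rho_0$ exhausting. Choose $b>\max_{V^+}\rho_0$. For small $\tau>0$, the function $b+\tau\rho$ is greater than $\rho_0$ on $V^+$ and less than $\rho_0$ on $W\cap\{\rho_0=b+1\}$. Let $\rho'$ be the regularized maximum of the two functions on $W\cap\{\rho_0\le b+1\}$, and let $\rho'=\rho_0$ on the rest of $W$. Then $\rho'$ is strictly plurisubharmonic and $\rho'-\rho_0$ has compact support. Moser's argument gives a diffeomorphism $h_0$ of $W$, isotopic to the identity, with $h_0^*\Omega=i\partial\bar\partial\rho'$. After dividing $\Omega$ by $\tau$, we have $h_0^*\Omega=\omega$ near $V^+$.

Choose a closed real $(1,1)$-form $\Theta$ on $M$ whose restriction to $W$ is cohomologous to $\sigma$. For small $t$, the form $\Omega_t=\Omega+t\Theta$ is K\"ahler. Near $V^+$, the difference $h_0^*\Omega_t-\omega_t$ is $t$ times a fixed exact form. Moser's argument gives embeddings $h_t$ into $W$, converging smoothly to $h_0$, with $h_t^*\Omega_t=\omega_t$. For small $t$, both $h_t^*\Omega_t$ and $h_t^*\Omega$ tame $J_0$ on $V^+$. These are the only conditions on $t$. From now on, fix $t$ and identify $V^+$ with $h_t(V^+)\subset W$.

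\textit{Step 3: Divisors disjoint from $V^+$.}
Since $H^2(M;\Z)=\operatorname{Pic}(M)$, a class $\xi\in H^2(M,V^+;\Z)$ is given by an algebraic line bundle on $M$ and a nowhere zero continuous section over $V^+$. The section extends without zeros to $W$, because $V^+\subset W$ is a homotopy equivalence. By the Oka principle, it is homotopic to a nowhere zero holomorphic section. Extend the latter to $M_0$ by Cartan's Theorem B, and approximate it uniformly on $V^+$ by a regular section. After twisting by a large multiple of $D_\infty$, we obtain an ample effective divisor, disjoint from $V^+$, whose class in $H^2(M,V^+)$ is $\xi$ plus a positive multiple of $[D_\infty]$.

Apply this to $\pm\xi$ for $\xi$ in a nonempty finite generating set. We obtain ample effective divisors $D_1,\ldots,D_s,$ disjoint from $V^+$, whose classes span $H^2(M,V^+;\R)$ and add up to a positive multiple of $[D_\infty]$. Consequently:
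\begin{enumerate}
\item[$(*)$] If $\eta$ ranges over a bounded subset of $H^2(M,V^+;\R)$ and $\nu$ is large enough, then $\eta+\nu[D_\infty]=\sum_ib_i[D_i]$ with all $b_i\ge n$.
\end{enumerate}

\textit{Step 4: The variety $X$.}
By Cartan's Theorem B, there is a holomorphic section $e$ of $\cE$ over $M_0$ that vanishes on $W$ and whose derivative is the isomorphism of Step~1 from the normal bundle to $\cE|_W$. Approximate $e$ on compact sets by regular sections. A regular section extends to a section of $\cE(\nu D_\infty)$ for all large $\nu$, and this bundle is globally generated. By Bertini's theorem, we can find a sequence $\nu\to\infty$ and sections $e_\nu$ of $\cE(\nu D_\infty)$, transverse to zero on $M$, that converge to $e$ on compact subsets of $M_0$.

The implicit function theorem gives embeddings $j_\nu$ of a neighborhood of $V^+$ into $e_\nu^{-1}(0)$ that converge smoothly to the inclusion. Then $j_\nu^*\Omega_t-\omega_t$ has a primitive that tends to zero. So, by Moser's argument, we may assume $j_\nu^*\Omega_t=\omega_t$. Let $X$ be the component of $e_\nu^{-1}(0)$ containing $j_\nu(V^+)$, with $\nu$ large, and set $\omega_X=\Omega_t|_X$. Since $H^2(M;\R)\to H^2(V;\R)$ is surjective and factors through $H^2(X;\R)$, assertion~(1) follows.

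Both $J_0$ and the integrable structure of $X$ are tamed by $\Omega$ and by $\Omega_t$. The space of complex structures on a vector space tamed by two given symplectic forms is empty or contractible~\cite[Proposition 2.1]{MNW}. So, there is a $J$ on $X$, tamed by both forms, that equals $J_0$ on $j_\nu(V)$ and equals the integrable structure outside $j_\nu(V^+)$.

\textit{Step 5: Maslov indices.}
For large $\nu$, a small isotopy joins $j_\nu$ to the inclusion, avoiding $D_\infty$ and the $D_i$. We use it to identify the cohomology of $M$ relative to $j_\nu(L)$ and $j_\nu(V^+)$ with that relative to $L$ and $V^+$.

By adjunction, $K_W=(K_M\otimes\det\cE)|_W$. The orientation of the totally real submanifold $L\subset W$ trivializes this bundle along $L$ up to homotopy. Let $\kappa\in H^2(M,L;\Z)$ be the resulting relative Chern class of $K_M\otimes\det\cE$. Then $2\kappa=-\mu$ on $H_2(V,L)$. Similarly,
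\[
K_X=\big(K_M\otimes\det\cE\otimes\mathcal O(\nu\operatorname{rk}(\cE)D_\infty)\big)\big|_X.
\]
The two adjunction isomorphisms are close along $L$, because $de_\nu\to de$. So, on $H_2(X,L)$,
\[
-\mu-c'\omega_X=\eta_\nu+2\nu\operatorname{rk}(\cE)[D_\infty],\qquad\eta_\nu:=2\kappa-c'[\Omega_t]_\nu,
\]
where $[\Omega_t]_\nu$ is the class of $\Omega_t$ relative to $j_\nu(L)$. The classes $\eta_\nu\in H^2(M,L;\R)$ converge as $\nu\to\infty$. They vanish on $H_2(V,L)$ by the hypothesis on $L$. By the exact sequence of the triple $(M,V^+,L)$, they lift to a bounded sequence in $H^2(M,V^+;\R)$. Thus, by $(*)$, for large $\nu$,
\begin{equation}\label{eq:maslov}
-\mu(\beta)-c'\omega_X(\beta)=\sum_ib_i\,D_i\cdot\beta,\qquad b_i\ge n,\quad\beta\in H_2(X,L).
\end{equation}

The structure $J$ is the integrable one near $D_i\cap X$. So, a $J$-holomorphic disk or sphere not contained in $D_i$ meets it nonnegatively. A disk cannot be contained in $D_i$. A sphere contained in $D_i$ is a holomorphic curve, and has nonnegative intersection number with $D_i$ by ampleness. This proves the assertion for disks. A nonconstant sphere has positive $\Omega$-area, so $D_\infty\cdot\beta>0$, and hence $D_i\cdot\beta\ge 1$ for some $i$. By~\eqref{eq:maslov}, it satisfies $\mu\le -n$.
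\end{proof}

\subsection{Proof of Theorem~\ref{thm:disks}}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
By Lemma~\ref{lm:sign}, we may assume that $\Phi_j$ induces the given orientation of $Z_j$. Let $V,\omega_t,L_t,$ be as in Section~\ref{ssec:weinstein}. Choose small open neighborhoods $U_j\subset Y_1^j\cap\{|v|^2<\frac18\}$ of the $Z_j$, and an $\omega$-tame $J_0$ on $V$ that equals $J_Y$ on $U=\bigcup U_j$. For small $t$, Lemma~\ref{lm:homology} allows us to apply Proposition~\ref{prop:compact} to $L_t$ with $c'=c/t$. We obtain $(X,\omega_X,J)$, depending on $t$.

We claim there is $\hbar>0$, independent of $t$, such that every nonconstant $J$-holomorphic disk not contained in $U$ has area at least $\hbar$. Let $V'\subset\operatorname{int}V$ be a compact neighborhood of $L_0\cup\overline U$. Such a disk is connected and meets $L_t\subset V'$, so it passes through a point of $V'\setminus U$. Balls of a fixed small radius about these points lie in $V$ and stay a fixed distance from the $Z_j$. On these balls $J=J_0$, and $\omega_t$ and $L_t$ converge smoothly as $t\to 0$. The disk cannot lie in one ball, since there $\omega_t$ has a primitive that is exact on $L_t$. The monotonicity lemma for curves with Lagrangian boundary~\cite[Propositions 4.3.1 and 4.7.2]{Sikorav} now proves the claim.

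Fix $t$ so small that $tE<\hbar$ and the disks $\Delta_x$ lie in $U$. Identify $L$ with $L_t$ and equip $X$ with the form $\omega_X/t$. The claim and Lemma~\ref{lm:local} give properties~\eqref{it:disks} and~\eqref{it:small}, along with the areas and Maslov indices of the $\beta_j$. Property~\eqref{it:large} follows from Proposition~\ref{prop:compact}.

Finally, suppose $\beta\in H_2(V,L;\R)$ maps to zero in $H_2(X,L;\R)$. Then $\partial\beta=0$, so $\beta$ lifts to $y\in H_2(V;\R)$. The image of $y$ in $H_2(X;\R)$ comes from $H_2(L;\R)$. Since $H_2(V;\R)$ injects in $H_2(X;\R)$, the class $y$ itself comes from $H_2(L;\R)$, and $\beta=0$. With Lemma~\ref{lm:homology}, this proves property~\eqref{it:classes}.
\end{proof}

\section{Realization}\label{sec:real}

The leading terms of the weights $e^{\gamma(\beta)}$ are positive, so we use each family of circles twice, with opposite orientations. Say that finitely many vectors \textbf{positively span} a real vector space if every vector is a combination of them with strictly positive coefficients. Equivalently, no nonzero linear functional is nonnegative on all of them. This is an open condition. If $v_1,\ldots,v_m$ span, then $\pm v_1,\ldots,\pm v_m$ positively span.

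\subsection{Links}

Fix $K$, and let
\[
\cV=\bigoplus_{m=1}^{K+1}\big(((H^1)^*)^{\otimes m}\big)^{\Z/m}.
\]
This is the finite dimensional quotient of $C_0(H)$ that records the operations of arity at most $K$. For a smooth loop $g:S^1\to L$, let $v(g)\in\cV$ be the image of $f^*I_g$.

\begin{prop}\label{prop:links}
The vectors $v(g)$ span $\cV$.
\end{prop}

\begin{proof}
Choose based loops $g_1,\ldots,g_b,$ constant near their endpoints, whose classes form a basis of $H_1(L;\R)=(H^1)^*$. Extend $I$ and $v$ linearly to formal combinations of based loops, and consider
\[
x=(g_{i_1}-1)\cdots(g_{i_m}-1),
\]
where the product is concatenation and $1$ is the constant loop. By Chen's concatenation formula~\cite{Chen}, the iterated integral of $1$-forms $\alpha_1,\ldots,\alpha_s$ over $x$ vanishes for $s<m$, and equals $\prod_j\int_{g_{i_j}}\alpha_j$ for $s=m$. The forms need not be closed. Up to a sign depending only on $s$, the value $I_x(\alpha_1,\ldots,\alpha_s)$ is the sum of these iterated integrals over cyclic permutations of the forms.

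Each $f_k$ takes $(H^1)^{\otimes k}$ to $1$-forms. So, $f^*I_x$ vanishes on fewer than $m$ arguments. On $m$ arguments, only blocks of length one contribute, and the result is, up to sign, the cyclic symmetrization of $[g_{i_1}]\otimes\cdots\otimes[g_{i_m}]$. These tensors span the $m$th summand of $\cV$. The proposition follows by descending induction on $m$.
\end{proof}

\subsection{Families of circles}

\begin{prop}\label{prop:families}
Let $L$ be simply connected with vanishing real Pontryagin classes, and let $1\le d\le(n-3)/2$. Then $H_d(C(H))$ is spanned by classes $[f^*I_g]$, where $g:P\to L$ is an embedded family of loops over a connected $d$-manifold, with trivial normal bundle.
\end{prop}

\begin{proof}
Let $L'$ be the homotopy fiber of the map $L\to BSpin$ classifying the stable tangent bundle. It is simply connected. Rationally, $BSpin$ is the product of the Eilenberg-MacLane spaces given by the Pontryagin classes. So, the classifying map is rationally null-homotopic, and $L'_\Q\to L_\Q$ has a section up to homotopy. A rational equivalence of simply connected spaces induces an isomorphism on the rational equivariant homology of their free loop spaces. Therefore,
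\[
H_d^{S^1}(\cL L';\R)\longrightarrow H_d^{S^1}(\cL L;\R)
\]
is surjective.

By the rational stable Hurewicz theorem, the real homology of any space is spanned by maps from closed connected stably parallelizable manifolds $Z$. A map $Z\to\cL L'\times_{S^1}ES^1$ determines a circle bundle $P\to Z$ and a map $P\to L'$. Let $g:P\to L$ be a smooth approximation of the composition. By Proposition~\ref{prop:chen}, the resulting classes $[f^*I_g]$ span $H_d(C(H))$.

Since $2\dim P\le n-1$, we may take $g$ to be an embedding. Both $g^*TL$ and $TP$ are stably trivial, and hence so is the normal bundle. Its rank $n-d-1$ exceeds $\dim P$, so it is trivial.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:three} and~\ref{thm:stable}}

We first collect the consequences of Theorem~\ref{thm:disks} that are common to both proofs.

\begin{lm}\label{lm:common}
In the setting of Theorem~\ref{thm:disks}, suppose $E\ge\eps_j$ for all $j$. Let $g_j=\Phi_j|_{P_j\times 0}$.
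\begin{enumerate}
\item If $\varphi_\beta\ne 0$, then $\beta$ is a sum of classes of disks and $3-n\le\mu(\beta)\le -c\,\omega(\beta)$.
\item Each $\varphi_{\beta_j}$ is a cocycle. The auxiliary data can be chosen so that any finitely many of its values are as close as desired to those of $f^*I_{g_j}$.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemmas~\ref{lm:cochains} and~\ref{lm:canonical}, if $\varphi_\beta\ne 0$, then $\beta$ is effective and $\mu(\beta)\ge 3-n$. By property~\eqref{it:large}, an effective class with $\mu\geq 3-n$ has no sphere among its summands and satisfies $\mu\le -c\,\omega$. This proves~(1).

Since $\mu(\beta_j)=\dim Z_j+3-n$, any decomposition of $\beta_j$ likewise involves only disks. By properties~\eqref{it:classes} and~\eqref{it:small}, the class $\beta_j$ is therefore indecomposable and $\M_0(\beta_j)=Z_j$. So, (2) follows from Lemma~\ref{lm:canonical} and Proposition~\ref{prop:regular}.
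\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:links}, choose finitely many loops whose vectors span $\cV$. Take two copies of each, and give the corresponding points $Z$ opposite orientations. Perturb the loops slightly in $C^\infty$ to form an embedded link, and choose a framing. We obtain disjoint framed families of circles of codimension two whose vectors positively span $\cV$.

Apply Theorem~\ref{thm:disks} with $c=0$, $\eps_j=\eps$, and $E=2\eps$. By Lemma~\ref{lm:common}, only classes with $\mu=0$ contribute, so every $\m^\gamma$ is $\Z$-graded. Write $v_\beta\in\cV$ for the image of $\varphi_\beta$. By the same lemma, we may choose the auxiliary data so that the $v_{\beta_j}$ positively span $\cV$. By property~\eqref{it:small}, every other contributing class has area at least $2\eps$. So, the image of $T^{-\eps}\varphi_0^\gamma$ in $\cV\otimes\Lambda_0$ is
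\[
F(\gamma)=\sum_je^{\gamma(\beta_j)}v_{\beta_j}+\sum_{\omega(\beta)\ge 2\eps}T^{\omega(\beta)-\eps}e^{\gamma(\beta)}v_\beta.
\]
It remains to show that $F:H^2(X,L;\Lambda_0)\to\cV\otimes\Lambda_0$ is surjective.

Let $w\in\cV\otimes\Lambda_0$, and let $w_0\in\cV$ be its reduction modulo $\Lambda_+$. Since the $\beta_j$ are linearly independent and the $v_{\beta_j}$ positively span, there is $\gamma_0\in H^2(X,L;\R)$ with $\sum_je^{\gamma_0(\beta_j)}v_{\beta_j}=w_0$. For the same reasons, the linear map
\[
H^2(X,L;\R)\longrightarrow\cV,\qquad\gamma\longmapsto\sum_je^{\gamma_0(\beta_j)}\gamma(\beta_j)\,v_{\beta_j},
\]
has a right inverse $S$. Choose $0<a\le\eps$ such that $T^a$ divides $w-w_0$. For $y\in\cV\otimes T^a\Lambda_0$, write
\[
F(\gamma_0+Sy)=w_0+y+R(y).
\]
Every term of $R$ is either at least quadratic in $y$ or has coefficient divisible by $T^\eps$. So, $R$ maps $\cV\otimes T^a\Lambda_0$ to itself, and if $T^b$ divides $y-y'$, then $T^{a+b}$ divides $R(y)-R(y')$. By completeness, the contraction $y\mapsto w-w_0-R(y)$ has a fixed point, and for this $y$ we have $F(\gamma_0+Sy)=w$.
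\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For each even $\mu$ with $4-n\le\mu\le(3-n)/2$, set $d=n-3+\mu$. Use Proposition~\ref{prop:families} to choose finitely many embedded families whose classes span $H_d(C(H))$. Take two copies of each, with opposite orientations. All the total spaces have dimension less than $n/2$, so small isotopies make them disjoint. Trivializing the normal bundles gives framed families of circles of codimension $n-d-1=2-\mu$.

Apply Theorem~\ref{thm:disks} with $c=n/\eps$ and $E=\eps$, giving the families for $\mu$ the area $\eps_\mu=|\mu|\eps/n\le\eps$. Since the spaces $C_d(H)$ are finite dimensional, Lemma~\ref{lm:common} lets us choose the auxiliary data so that, for each $\mu$, the classes $[\varphi_{\beta_j}]$ with $\mu(\beta_j)=\mu$ positively span $H_d(C(H))$.

Suppose $\varphi_\beta\ne 0$. By Lemma~\ref{lm:common}, the class $\beta$ is a sum of classes of disks and $\omega(\beta)\le(n-3)/c<E$. So, $\beta$ is a sum of classes $\beta_j$. If there were two or more summands, then $\mu(\beta)\le 3-n$, and $\varphi_\beta$ would have weight at most zero. This is impossible by Lemma~\ref{lm:cochains}, because $H^1=0$. Hence
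\begin{equation}\label{eq:exact}
\varphi_\mu^\gamma=T^{\eps_\mu}\sum_{\mu(\beta_j)=\mu}e^{\gamma(\beta_j)}\varphi_{\beta_j}
\end{equation}
for $\mu$ in the above range, and $\varphi_\mu^\gamma=0$ otherwise. This proves the first assertion.

Now let $\m$ be a deformation as in the second assertion, with cocycles $\varphi_\mu$. They vanish for $\mu<4-n$ by Lemma~\ref{lm:cochains}. For the remaining $\mu$, the positive spanning property lets us write
\[
T^{-\eps_\mu}[\varphi_\mu]=\sum_{\mu(\beta_j)=\mu}w_j[\varphi_{\beta_j}],\qquad w_j\in\R_{>0}+\Lambda_+.
\]
Since the $\beta_j$ are linearly independent, there is $\gamma\in H^2(X,L;\Lambda_0)$ with $\gamma(\beta_j)=\log w_j$ for all $j$. By~\eqref{eq:exact},
\[
\varphi_\mu-\varphi_\mu^\gamma=\delta\xi_\mu,\qquad\xi_\mu\in C_{n-2+\mu}(H)\otimes\Lambda_+.
\]
Let $s$ be the coordinate on $[0,1]$, and consider the cochains with coefficients in $A^*([0,1])$,
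\[
\tilde\varphi_\mu=\varphi_\mu^\gamma+(d_s+\delta)(s\,\xi_\mu).
\]
They are closed for $d_s+\delta$. Since $ds\wedge ds=0$, their brackets involve at most one factor $\xi$ that is not acted on by $\delta$. So, these brackets have weight at most $n-3+\mu'+\mu''\le 0$, and they vanish by Lemma~\ref{lm:cochains}. Thus, the $\tilde\varphi_\mu$ solve equation~\eqref{eq:MC} over $A^*([0,1])$. They define a cyclic unital pseudoisotopy from $\m^\gamma$ at $s=0$ to $\m$ at $s=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M.~Aganagic and C.~Vafa, \emph{Mirror symmetry, D-branes and counting holomorphic discs}, arXiv:hep-th/0012041.

\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, 2012.

\bibitem{CV} K.~Cieliebak and E.~Volkov, \emph{Eight flavours of cyclic homology}, arXiv:2003.02528.

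\bibitem{DLS} J.-P.~Demailly, L.~Lempert, and B.~Shiffman, \emph{Algebraic approximations of holomorphic maps from Stein domains to projective manifolds}, Duke Math. J. \textbf{76} (1994), 333--363.

\bibitem{EGL} Y.~Eliashberg, S.~Ganatra, and O.~Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. (2020), 2408--2435.

\bibitem{FukayaLoop} K.~Fukaya, \emph{Application of Floer homology of Lagrangian submanifolds to symplectic topology}, in Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 231--276.

\bibitem{Fukaya} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010), 521--590.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem{GJP} E.~Getzler, J.~D.~S.~Jones, and S.~Petrack, \emph{Differential forms on loop spaces and the cyclic bar complex}, Topology \textbf{30} (1991), 339--371.

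\bibitem{Haney} S.~Haney, \emph{Cusped hyperbolic Lagrangians as mirrors to lines in three-space}, arXiv:2402.03296.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HLL} M.~Herbst, C.~I.~Lazaroiu, and W.~Lerche, \emph{Superpotentials, $A_\infty$ relations and WDVV equations for open topological strings}, arXiv:hep-th/0402110.

\bibitem{HH} A.~Hirschi and K.~Hugtenburg, \emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem{Irie} K.~Irie, \emph{Chain level loop bracket and pseudo-holomorphic disks}, J. Topol. \textbf{13} (2020), 870--938.

\bibitem{Jones} J.~D.~S.~Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. \textbf{87} (1987), 403--423.

\bibitem{Joyce} D.~Joyce, \emph{On counting special Lagrangian homology 3-spheres}, Contemp. Math. \textbf{314} (2002), 125--151.

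\bibitem{Lekili} Y.~Lekili, \emph{Curves on surfaces and moduli of associative algebras}, arXiv:2605.00715.

\bibitem{LM} P.~Lisca and G.~Mati\'c, \emph{Tight contact structures and Seiberg-Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.

\bibitem{MNW} P.~Massot, K.~Niederkr\"uger, and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

\bibitem{Seidel} P.~Seidel, \emph{Fukaya categories and deformations}, arXiv:math/0206155.

\bibitem{Sheridan} N.~Sheridan, \emph{Versality of the relative Fukaya category}, arXiv:1709.07874.

\bibitem{Sikorav} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem{ST} J.~P.~Solomon and S.~B.~Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms}, arXiv:1608.01304.

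\bibitem{ST2} J.~P.~Solomon and S.~B.~Tukachinsky, \emph{Point-like bounding chains in open Gromov-Witten theory}, Geom. Funct. Anal. \textbf{31} (2021), 1245--1320.

\bibitem{Weinstein} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.

\end{thebibliography}

\end{document}
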